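\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\aut}{{\mathfrak{aut}}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
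\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\title[Isolated singularities and non-zero prolongation]{Classification of projective varieties with isolated singularities and non-zero prolongation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang have classified the nonsingular non-degenerate varieties $S\subset\BP V$ whose algebra $\aut(\hat S)$ of infinitesimal linear automorphisms has non-zero prolongation. We extend the classification to varieties with arbitrary isolated singularities. Apart from cones, the singular varieties that occur are two hyperplane sections, of $\Gr(2,6)$ and of the Cayley plane, and two series of images of projective space under quadrics through a quadric or through a finite set. The proof does not use the nonsingular case. It also applies to singular loci of positive dimension which miss the lines through a general point. When the secant defect $\delta$ is at least $5$, it gives a classification as soon as the singular locus has codimension greater than $\delta$, and this bound is optimal.
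\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The infinitesimal symmetries of a geometric structure modelled on a Lie algebra $\fg\subset\fgl(V)$ are bounded, order by order, by the prolongations $\fg^{(k)}$. These usually vanish, and one would like to know the exceptions. For irreducible $\fg$ they were found by Cartan and Kobayashi--Nagano \cite{KN}. The theory of minimal rational curves leads to the same question for the algebra $\aut(\hat S)$ of infinitesimal linear automorphisms of the affine cone over a complex projective variety $S\subset\BP V$. This algebra need not be reductive. For nonsingular $S$ the answer is the following.

\begin{theorem}[Hwang--Mok, Fu--Hwang]\label{t.known}
Let $S\subsetneq\BP V$ be an irreducible nonsingular non-degenerate variety. Then $\aut(\hat S)^{(2)}=0$. If $\aut(\hat S)^{(1)}\ne0$, then $S$ is a biregular projection of one of the varieties $Z_B$ in {\rm (A1)--(A5)} below.
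\end{theorem}

The first assertion is from \cite{HM05}. The second is the main theorem of \cite{FH12}, in the corrected form of \cite[Section 7]{FH18}. Both proofs of the classification depend on nonsingularity. The one in \cite{FH12} uses the Cartan--Fubini extension theorem for Fano manifolds. The one in \cite{FH18} uses Sato's classification of manifolds swept out by large linear spaces, followed by a count of Euler numbers. Singular examples are plentiful among the quadratically symmetric varieties of \cite{FH18} and \cite{FH20}, but those papers classify only the nonsingular ones.

Our purpose is to classify all examples with isolated singularities. We assume nothing about the nature of the singular points, not even normality. Let $W$ be a vector space of dimension $n$ and let $B\subsetneq\BP W$ be a subscheme, possibly empty, cut out by quadrics. Let $q_1,\dots,q_N$ be a basis of $H^0(\BP W,\sI_B(2))$, put $U_B=\C^N$, and define
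$$Z_B:=\overline{\{[1:w:q_1(w):\dots:q_N(w)],\ w\in W\}}\subset\BP(\C\oplus W\oplus U_B).$$

\begin{main}
Let $S\subsetneq\BP V$ be an irreducible non-degenerate variety of dimension $n$ with at most finitely many singular points. Then $\aut(\hat S)^{(1)}\neq0$ if and only if $S$ is a cone, or $S$ is projectively equivalent to the projection of $Z_B$ from a (possibly empty) linear subspace of $\BP U_B$ disjoint from $\Sec(Z_B)$, where $B\subset\BP^{n-1}$ is one of the following:
\begin{enumerate}
\item[(A1)] the empty set or a linear subspace; $Z_B$ is the Veronese variety $v_2(\BP^n)$ or a bundle $\BP(\sO(-1)^a\oplus\sO(-2))$ over $\BP^{n-a}$;
\item[(A2)] the union of two complementary linear subspaces; $Z_B$ is a Segre variety $\BP^a\times\BP^{n-a}$;
\item[(A3)] a nonsingular hyperquadric; $Z_B$ is a nonsingular hyperquadric;
\item[(A4)] $\BP^1\times\BP^r\subset\BP^{2r+1}$ with $r\geq2$, $\Gr(2,5)\subset\BP^9$, or the spinor variety $\BS_5\subset\BP^{15}$; $Z_B$ is $\Gr(2,r+3)$, $\BS_5$, or the Cayley plane $\BO\BP^2$;
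\item[(A5)] a nonsingular linear section of $\BP^1\times\BP^2$ of codimension $\leq2$, or of $\Gr(2,5)$ of codimension $\leq3$; $Z_B$ is a nonsingular linear section of $\Gr(2,5)$ or of $\BS_5$;
\item[(B1)] a nonsingular hyperplane section of $\BP^1\times\BP^3$ or of $\BS_5$; $Z_B$ is a hyperplane section of $\Gr(2,6)$ or of $\BO\BP^2$ with exactly one singular point;
\item[(B2)] a nonsingular quadric of positive dimension spanning a proper linear subspace; $Z_B$ has exactly one singular point;
\item[(B3)] an admissible set of $d\geq2$ points; $Z_B$ has exactly $\binom d2$ singular points.
\end{enumerate}
\end{main}

In (A5) and (B1), $\BP^{n-1}$ is the linear span of $B$. A finite set is admissible if the quadrics through it embed its blow-up, except that they contract the lines joining two of its points (Definition \ref{d.adm}). Any $d$ points in linearly general position with $3\leq n\le d\leq 2n-3$ are admissible. So (B3) involves continuous parameters, and is described by a criterion rather than an enumeration. The varieties $Z_B$ in (B2) and (B3) have secant defect $1$, and those in (B1) admit no projection of the stated kind. Thus, cones apart, only the varieties in (B1) are singular and have secant defect at least $2$.

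Most of the proof needs only the following condition.
\begin{enumerate}
\item[(L)] \emph{The lines contained in $S$ which meet $\Sing(S)$ do not cover $S$.}
\end{enumerate}
A variety with isolated singularities satisfies (L) unless it is a cone. As an application of the method, we obtain a result for singular loci of any dimension.

\begin{theorem}\label{t.higher}
Let $S\subsetneq\BP V$ be an irreducible non-degenerate variety of dimension $n$ and secant defect $\delta$ which satisfies {\rm (L)}. Then $\aut(\hat S)^{(2)}=0$. If $\aut(\hat S)^{(1)}\ne0$, then $\dim\Sing(S)\leq n-\delta$. If moreover $\delta\geq3$, then one of the following holds:
\begin{enumerate}
\item[(a)] $S$ is a nonsingular hyperquadric, a finite birational projection of $\Gr(2,r+3)$ or of a hyperplane section of it, a linear section of $\BS_5$ of codimension $\leq 3$, or a linear section of $\BO\BP^2$ of codimension $\leq5$;
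\item[(b)] $\dim\Sing(S)=n-\delta$;
\item[(c)] $\delta\leq4$, $n\geq15$ and $\dim\Sing(S)\geq\frac n4-3$.
\end{enumerate}
\end{theorem}

Case (b) occurs for every $\delta\ge 3$ (Example \ref{e.ci}), so the theorem is sharp for $\delta\geq5$. For $\delta=3,4$ we have not been able to decide whether the alternative (c) can be omitted.

The proof of Main Theorem goes as follows. In Section \ref{s.basic} we show that $S$ is the closure of the graph of a quadratic map. Here we follow \cite{HM05} and \cite{FH18}, except for one step. We must exclude prolongations whose associated quadratic map vanishes on $\hat S$, and we do so by a trace computation. In Section \ref{s.quadrics} we identify $\Sing(S)$ with the locus over which the map given by the quadrics fails to be a projective bundle. This localizes the bundle structure found in \cite[Section 3]{FH18}. The examples are treated in Section \ref{s.examples}. In Section \ref{s.proof} we settle the case $\delta=1$ and reduce Main Theorem to two statements on the base locus, which are proved in Sections \ref{s.two} and \ref{s.three}. We use the results of Ionescu--Russo \cite{IR} and Russo \cite{Ru}, including Russo's idea of passing to the second fundamental form. The new ingredients are a degree count and two Chern class arguments (Propositions \ref{p.index} and \ref{p.parity}). They replace the global arguments of \cite{FH18}, and require the bundle structure only on an open set.

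\section{Prolongation of a singular variety: basic properties}\label{s.basic}

We work over $\C$, and $\BP V$ is the space of lines in $V$. The affine cone over $S\subset\BP V$ is $\hat S$, and $T_\alpha(\hat S)\subset V$ is its tangent space at a nonsingular point $\alpha$.

\begin{definition}
The $k$-th \emph{prolongation} $\fg^{(k)}$ of $\fg\subset\fgl(V)$ consists of the linear maps $A:\Sym^{k+1}V\to V$ such that $A(v_1,\dots,v_k,\cdot)\in\fg$ for all $v_i\in V$. We write $A_v$ for the contraction of $A$ with $v$. The algebra $\aut(\hat S)$ is the Lie algebra of the stabilizer of $\hat S$ in ${\rm GL}(V)$. Equivalently, it consists of the $\theta\in\fgl(V)$ with $\theta\alpha\in T_\alpha(\hat S)$ for all nonsingular $\alpha\in\hat S$. The \emph{secant defect} of $S$ is $2\dim S+1-\dim\Sec(S)$.
\end{definition}

In this section $S\subsetneq\BP V$ is irreducible, non-degenerate, of dimension $n$, and satisfies (L). We put $\fg=\aut(\hat S)$ and $T_\alpha=T_\alpha(\hat S)$. For $A\in\fg^{(1)}$, the symmetry of $A$ gives
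\begin{equation}\label{e.image}
A_\alpha(V)\subset T_\alpha\quad\text{for every nonsingular }\alpha\in\hat S.
\end{equation}

\begin{lemma}\label{l.square}
If $A\in\fg^{(1)}$ and $\alpha\in\hat S$, then $A(\alpha,\alpha)\in\C\alpha$.
\end{lemma}

\begin{proof}
We may take $\alpha$ general. Let $\alpha(s)$ be an arc in $\hat S$ with $\alpha(0)=\alpha$ and $\alpha'(0)=x$. The vector $A(\alpha(s),\alpha(s))$ lies in $T_{\alpha(s)}$, and its derivative $2A(\alpha,x)$ at $s=0$ lies in $T_\alpha$. So $A(\alpha,\alpha)$ is in the kernel of the second fundamental form at $\alpha$. This kernel is the cone over the closure of the Gauss fiber through $[\alpha]$, which is a linear subspace of $S$ (\cite[Section 2]{GH}).

Suppose that this subspace contains a line $\ell$ through $[\alpha]$. By (L), $S$ is nonsingular along $\ell$. Its tangent space is constant along $\ell$, so $N_{\ell/S}\cong\sO(1)^{n-1}$. Then the lines through $[\alpha]$ cover $S$, and $S$ is linear. This is a contradiction.
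\end{proof}

\begin{proposition}\label{p.null}
If $A\in\fg^{(1)}$ satisfies $A(\alpha,\alpha)=0$ for all $\alpha\in\hat S$, then $A=0$.
\end{proposition}

\begin{proof}
Let $M\subset\fg^{(1)}$ be the space of all such $A$. It is stable under the stabilizer of $\hat S$, hence under the action
$$(\theta\cdot A)(u,v)=\theta A(u,v)-A(\theta u,v)-A(u,\theta v)$$
of $\theta\in\fg$. As $[\theta,A_v]=(\theta\cdot A)_v+A_{\theta v}$, the span $\fn$ of the $A_v$ with $A\in M$, $v\in V$ is an ideal of $\fg$.

Let $A\in M$. Differentiating $A(\alpha,\alpha)=0$ gives $A_\alpha(T_\alpha)=0$ at nonsingular points. By \eqref{e.image} and continuity, $A_\alpha^2=0$ for all $\alpha\in\hat S$. Thus, for $\alpha,\beta\in\hat S$, the vector $\exp(sA_\beta)\alpha=\alpha+sA(\alpha,\beta)$ lies in $\hat S$, and so
\begin{equation}\label{e.line}
\C\alpha+\C A(\alpha,\beta)\subset\hat S.
\end{equation}

We claim that $\fn$ consists of nilpotent endomorphisms. Take $A,A'\in M$ and nonsingular points $\alpha,\beta\in\hat S$, and put $\theta=A'_\beta$. Both $A_\alpha$ and $(\theta\cdot A)_\alpha$ vanish on $T_\alpha$, so $A_\alpha\theta=-A_{\theta\alpha}$ on $T_\alpha$. By \eqref{e.line} for $A'$ we have $\theta\alpha\in\hat S$, hence $A_{\theta\alpha}^2=0$. Since $A_\alpha\theta$ maps $V$ into $T_\alpha$, it is nilpotent, and ${\rm tr}(A_\alpha A'_\beta)=0$. As $S$ is non-degenerate, the trace form vanishes on $\fn$. By Cartan's criterion and Lie's theorem, $\fn$ is triangular in some basis. It is spanned by nilpotent elements, so it is strictly triangular. This proves the claim.

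Suppose that $0\neq A\in M$. For general $\alpha,\beta\in\hat S$, the vector $\gamma=A(\alpha,\beta)$ is non-zero, and it is independent of $\alpha$ because $A_\beta$ is nilpotent. By \eqref{e.line} and (L), $\gamma$ is a nonsingular point of $\hat S$, and $\alpha,\beta\in T_\gamma$. Choose a holomorphic germ $\gamma(s,t)\in\hat S$ at $\gamma$ with first derivatives $\alpha$ and $\beta$, and let $\nu$ be its mixed second derivative at the origin. From $A(\gamma(s,t),\gamma(s,t))=0$ we get $A(\alpha,\beta)+A(\nu,\gamma)=0$. This says $A_\nu\gamma=-\gamma$, contradicting the claim.
\end{proof}

\begin{theorem}\label{t.graph}
We have $\fg^{(2)}=0$. If $\fg^{(1)}\neq0$, there are a decomposition $V=\C\oplus W\oplus U$ with $U\neq0$ and a linear surjection $\sigma:\Sym^2W\to U$ such that $S$ equals
$$Z(\sigma):=\overline{\{[1:w:\sigma(w,w)],\ w\in W\}}.$$
\end{theorem}

\begin{proof}
Let $A\in\fg^{(2)}$ and let $\alpha,\beta\in\hat S$ be general. By Lemma \ref{l.square} applied to $A_\alpha\in\fg^{(1)}$, we have $A(\alpha,\beta,\beta)\in\C\beta\cap T_\alpha=0$. So $A_\alpha=0$ by Proposition \ref{p.null}, and $A=0$.

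Now let $0\neq A\in\fg^{(1)}$. Then $A(\alpha,\alpha)=\lambda(\alpha)\alpha$ for a non-zero regular function $\lambda$ of degree one on $\hat S\setminus\{0\}$. Fix a nonsingular $\alpha$ with $\lambda(\alpha)=1$. Differentiating gives $2A_\alpha(x)=x+d\lambda(x)\alpha$ for $x\in T_\alpha$. With \eqref{e.image}, this shows that $A_\alpha$ acts on $\C\alpha$, $T_\alpha/\C\alpha$ and $V/T_\alpha$ by the scalars $1,\frac12$ and $0$. Hence $V$ is the sum of the corresponding eigenspaces $\C\alpha$, $W$ and $U$, and $T_\alpha=\C\alpha\oplus W$. The element $2({\rm Id}-A_\alpha)\in\fg$ generates the $\C^\times$-action
\begin{equation}\label{e.action}
s\cdot(t,w,u)=(t,sw,s^2u).
\end{equation}
In the chart $t=1$, the germ of $S$ at $[\alpha]$ is a graph $u=f(w)$, and invariance gives $f(sw)=s^2f(w)$. So $f(w)=\sigma(w,w)$ for a linear map $\sigma:\Sym^2W\to U$. It is surjective because $S$ is non-degenerate, and $U\ne0$ because $S\neq\BP V$.
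\end{proof}

\section{Systems of quadrics and projection}\label{s.quadrics}

\begin{definition}\label{d.system}
A \emph{system of quadrics} is a linear surjection $\sigma:\Sym^2W\to U\neq0$. We put $n=\dim W$ and $Z=Z(\sigma)$, and use the following notation.
\begin{enumerate}
\item[(i)] $B\subset\BP W$ is the base scheme, defined by $\sigma(w,w)=0$.
\item[(ii)] $X\subset\BP W\times\BP U$ is the closure of the graph of $[w]\mapsto[\sigma(w,w)]$. The projection $\pi:X\to\BP W$ is the blow-up along $B$, with exceptional divisor $F$. The other projection is $\psi:X\to\BP U$. The pull-backs $H$ and $h$ of the two hyperplane classes satisfy $h=2H-F$.
\item[(iii)] $Y=\psi(X)$ and $\delta=n-\dim Y\geq1$.
\item[(iv)] $Y_0$ is the largest open subset of the nonsingular locus of $Y$ over which $X=\BP E$ for a subbundle $E\subset W\otimes\sO$, necessarily of rank $\delta$. We put $\Sigma=Y\setminus Y_0$.
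\end{enumerate}
\end{definition}

A line meeting $B$ in a scheme of length two is contracted to a point by the quadrics. A line containing a subscheme of $B$ of length three lies in $B$. For $[w]\in B$, the kernel of $\sigma(w,\cdot)$ is the Zariski tangent space $T_w(\hat B)$.

The equations $tu=\sigma(w,w)$ hold on $Z$. The variety $Z$ is stable under \eqref{e.action} and under the action of $v\in W$ given by
\begin{equation}\label{e.translate}
(t,w,u)\mapsto(t,\ w+tv,\ u+2\sigma(v,w)+t\sigma(v,v)),
\end{equation}
which is transitive on $Z\cap(t\neq0)$. The first part of the next lemma is from \cite[Section 7]{FH18}.

\begin{lemma}\label{l.Z}
We have $\aut(\hat Z)^{(1)}\neq0$, and the secant defect of $Z$ is $\delta$.
\end{lemma}

\begin{proof}
For $z=(t,w,u)$ set $A(z,z)=(t^2,tw,\sigma(w,w))$. Each $A_z$ is a linear combination of the identity and the infinitesimal generators of \eqref{e.action} and \eqref{e.translate}. So $A\in\aut(\hat Z)^{(1)}$. The tangent spaces of $\hat Z$ at $(1,0,0)$ and at a general point $(1,w,\sigma(w,w))$ span $\C\oplus W\oplus\sigma(w,W)$, and $\dim\sigma(w,W)=\dim Y+1$. Terracini's lemma gives $\dim\Sec(Z)=n+\dim Y+1$.
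\end{proof}

\begin{proposition}\label{p.sing}
We have $Z\cap\BP U=Y$ as sets. The variety $Z$ satisfies {\rm (L)} if and only if the scheme $B$ is nonsingular (possibly empty or disconnected). In that case $\Sing(Z)=\Sigma$.
\end{proposition}

\begin{proof}
Consider the closed irreducible subset
\begin{equation}\label{e.C}
C=\{(w,u)\mid w\in\C x\text{ for some }([x],[u])\in X\}\subset W\times(U\setminus\{0\}).
\end{equation}
On $C$ we have $\sigma(w,w)=tu$ for a regular function $t$. The graph of $t$ is closed in $(u\ne0)$, is irreducible, and agrees there with $\hat Z$ where $t\neq0$. So this graph is $\hat Z\cap(u\ne0)$. In particular $Z\cap\BP U=Y$.

The lines of $Z$ through $o=[1:0:0]$ lie in the tangent space $\BP(\C\oplus W)$. They are therefore the lines joining $o$ to the points of $B\subset\BP W$. By \eqref{e.translate}, (L) holds exactly when $Z$ is nonsingular along $B$.

If a homogeneous polynomial $P$ vanishes on $Z$, then $P(t,w,\sigma(w,w)/t)$ is identically zero. The coefficient of $t^0$ shows that $P(0,w,0)$ is in the ideal generated by the components of $\sigma$. Together with the equations $tu=\sigma(w,w)$, this gives $Z\cap\BP W=B$ as schemes. Now $Z\cap\BP W$ and $Z\cap\BP U$ are open and closed in the fixed point scheme of \eqref{e.action}, which is nonsingular wherever $Z$ is. So (L) implies that $B$ is nonsingular.

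Conversely, assume that $B$ is nonsingular. Then so is $X$, and hence $C$ is nonsingular where $w\ne0$. Also $\sigma(w,W)\neq0$ for all $w\neq0$, since otherwise $[w]\in B$ and $T_w(\hat B)=W$. So \eqref{e.translate} moves any point of $Z$ with $t=0$, $w\neq0$ to one with $w\neq0$, $u\neq0$. It follows that $\Sing(Z)\subset Y$, and (L) holds. Over $Y_0$, the variety $C$ is a vector bundle on a nonsingular base. Thus $\Sing(Z)\subset\Sigma$.

Finally, let $y=[u]\in Y$ be a nonsingular point of $Z$. The scheme $Z\cap\BP U$ is nonsingular at $y$, so it coincides with $Y$ near $y$. The space $T_u(\hat Z)$ is stable under \eqref{e.action}, and $t$ vanishes on it by the equations $tu=\sigma(w,w)$. Hence $T_u(\hat Z)=E_y\oplus T_u(\hat Y)$, where the subspaces $E_y\subset W$ form a bundle of rank $\delta$ on $Y\setminus\Sing(Z)$. If $([x],y)\in X$ and $\sigma(x,x)=tu$, then the arc $(s^2t,sx,u)$ lies in $\hat Z$, so $x\in E_y$. Thus $\psi^{-1}(y)\subset\BP E_y$. Equality holds because all fibers of $X\to Y$ have dimension at least $\delta-1$. Therefore $y\in Y_0$.
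\end{proof}

Let $\sigma_B:\Sym^2W\to U_B=H^0(\BP W,\sI_B(2))^*$ be the complete system, so that $Z_B=Z(\sigma_B)$, and let $Y_B\subset\BP U_B$ be the corresponding image of $X$. We have $U=U_B/K$ for a subspace $K$. Since $U^*$ generates $\sO_X(h)$, the space $\BP K$ misses $Y_B=Z_B\cap\BP U_B$. So the projection from $\BP K$ is a finite birational morphism $p:Z_B\to Z$.

\begin{proposition}\label{p.proj}
$\Sing(Z)$ is finite if and only if $\Sing(Z_B)$ is finite and $\BP K\cap\Sec(Z_B)=\emptyset$.
\end{proposition}

\begin{proof}
If $\BP K$ misses $\Sec(Z_B)$, then $p$ is injective, and is an immersion on the nonsingular locus. This gives one implication.

Suppose that $\Sing(Z)$ is finite. By Zariski's main theorem, $p$ is an isomorphism over $Z\setminus\Sing(Z)$, so $\Sing(Z_B)$ is finite. Let $J$ be the closure of the set of triples $(x,x',z)$, where $x\neq x'$ are in $Z_B$ and $z$ is on the line joining them. By Lemma \ref{l.Z}, every fiber of $J\to\Sec(Z_B)$ has positive dimension. So if $z\in\BP K\cap\Sec(Z_B)$, there is a triple $(x,x',z)\in J$ with $p(x)\notin\Sing(Z)$. If $x'\neq x$, then $p(x')=p(x)$. If $x'=x$, then $z$ is in the tangent space at $x$, and $p$ is not an immersion there. Both are impossible.
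\end{proof}

\section{Examples of varieties with non-zero first prolongation}\label{s.examples}

By Lemma \ref{l.Z}, every $Z_B$ has non-zero prolongation. We use Proposition \ref{p.sing} to find its singular locus in the cases that concern us. In this section $\sigma=\sigma_B$.

\subsection{Linear spaces and quadrics}\label{ss.linear}
In (A2) and (A3), the definition of $Z_B$ gives directly a Segre variety and a nonsingular hyperquadric.

Let $B$ be as in (A1) or (B2), and let $\mu\neq0$ be a linear form vanishing on $B$. Then $\mu W^*\subset U_B^*$. On the open subset of $Y$ where these coordinates are not all zero, they define a morphism to $\BP W$ whose graph is $X$. So $\psi$ is an isomorphism over this open set, which therefore lies in $Y_0$, and $\delta=1$. In (A1) the spaces $\mu W^*$ span $U_B^*$, so $Z_B$ is nonsingular. It is the blow-up of $\BP(\C\oplus W)$ along $B$, embedded by quadrics. In (B2) they span a hyperplane of $U_B^*$, so $\Sigma$ has at most one point. The linear span of $B$ is contracted, so $\Sigma$ has exactly one point.

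\subsection{Finite sets}
A \emph{chord} of a finite set is a line through two of its points.

\begin{definition}\label{d.adm}
Let $n\geq3$. A set $B\subset\BP W$ of $d\geq2$ points is \emph{admissible} if it is scheme-theoretically cut out by quadrics, and every subscheme of length two in a fiber of $\psi$ lies on the strict transform of a chord.
\end{definition}

For such a set, $\psi$ contracts the $\binom d2$ chords to distinct points and is an isomorphism over the rest of $Y$. So $\delta=1$ and $Z_B$ has $\binom d2$ singular points.

\begin{example}
Suppose that the ideal of a finite set $B$, with $n\geq 3$ and $d\geq 2$, is generated by quadrics with linear syzygies. Then $B$ is admissible, by an argument of \cite{HKS} and \cite{Ve}. Indeed, $X$ is the projectivization of $\sI_B$, so it is defined in $\BP W\times\BP U_B$ by bilinear equations. The scheme-theoretic fibers of $\psi$ are therefore linear spaces. A fiber of positive dimension meets $B$ in a hyperquadric, so it is a chord. By \cite{GL}, the hypothesis holds for $d$ points in linearly general position when $n\leq d\leq2n-3$.
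\end{example}

\subsection{Linear sections of Hermitian symmetric spaces}\label{ss.sections}
We recall three classical systems of quadrics, whose data we mark with a superscript $+$ (see \cite[Chapter III]{Za} and \cite[Section 2]{FH18}).
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$B^+$&$W^+$&$Z^+$&$Y^+$&$E^+_y$\\ \hline
$\BP^1\times\BP^r$&$\C^2\otimes\C^{r+1}$&$\Gr(2,r+3)$&$\Gr(2,r+1)$&$\C^2\otimes y$\\ \hline
$\Gr(2,5)$&$\wedge^2\C^5$&$\BS_5$&$\BP(\C^5)^*$&$\wedge^2\Ker(y)$\\ \hline
$\BS_5$&half-spinors&$\BO\BP^2$&$Q^8\subset\BP^9$&$\{w\mid y\cdot w=0\}$\\ \hline
\end{tabular}
\end{center}
Here $r\geq2$, $Q^8$ is the nonsingular hyperquadric, and $y\cdot w$ is Clifford multiplication. The bundles $E^+$ have ranks $4$, $6$ and $8$.

\begin{proposition}\label{p.sections}
Let $B=B^+\cap\BP W$ be a transversal linear section of codimension $j$ as in one of the cases below. Then $Y_B=Y^+$, and $Z_B$ is a linear section of $Z^+$ of codimension $j$.
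\begin{enumerate}
\item[(i)] If $B^+=\BP^1\times\BP^r$ and $j=1$, then $\Sing(Z_B)\cong\Gr(2,r-1)$. This is empty for $r=2$, a point for $r=3$, and infinite for $r\geq4$.
\item[(ii)] If $B^+=\BP^1\times\BP^2$ and $j\leq2$, or $B^+=\Gr(2,5)$ and $j\leq3$, then $Z_B$ is nonsingular.
\item[(iii)] If $B^+=\BS_5$, then $\Sing(Z_B)$ is a point for $j=1$ and is infinite for $2\leq j\leq5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $B^+$ is arithmetically Cohen--Macaulay, restriction identifies the quadrics through $B^+$ with those through $B$. By transversality, $X$ is the inverse image of $\BP W$ in $X^+$. So the fibers of $\psi$ are the non-empty spaces $\BP(E_y^+\cap W)$, and $Y_B=Y^+$. The equality $Z_B=Z^+\cap\BP(\C\oplus W\oplus U_B)$ follows from \eqref{e.C} where $u\neq0$, and both sides are the cone over $B$ where $u=0$. Moreover, $\Sigma$ is the set of $y$ such that some non-zero $\xi\in W^\perp\subset(W^+)^*$ vanishes on $E_y^+$.

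In (i), view $\xi$ as a map $\C^{r+1}\to(\C^2)^*$. It has rank two because $B$ is nonsingular. It vanishes on $E_y^+$ exactly when $y\subset\Ker(\xi)$.

In (ii), a form $\xi\neq 0$ vanishing on some $E_y^+$ is a decomposable tensor. The corresponding hyperplane is tangent to $\BP^1\times\BP^2$ along a line, respectively to $\Gr(2,5)$ along a plane. If $\xi\in W^\perp$, then $\BP W$ meets this line or plane, contradicting transversality.

In (iii), $\xi$ is a half-spinor of the opposite type, and it vanishes on $E_y^+$ exactly when $y\cdot\xi=0$. A pure spinor defines a hyperplane tangent to $\BS_5$ along a $\BP^4$, so $W^\perp$ contains no pure spinor. Up to scalars, the other spinors form a single orbit, that of $1+e_1\wedge e_2\wedge e_3\wedge e_4\in\wedge^{\rm even}\C^5$. The annihilator of this spinor in $\C^5\oplus(\C^5)^*$ is the null line $\C e_5^*$. So $\Sigma$ is a point when $j=1$, and is non-empty for all $j\geq 1$. Being the degeneracy locus of $W^\perp\otimes\sO\to(E^+)^*$ on $Q^8$, it has dimension at least $8-(8-j+1)=j-1$.
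\end{proof}

\section{Proof of Main Theorem modulo Theorem \ref{t.two} and Theorem \ref{t.three}}\label{s.proof}

We separate the cases $\delta=1$, $\delta=2$ and $\delta\geq3$. The first is elementary.

\begin{proposition}\label{p.one}
Let $B$ be nonsingular and $\sigma=\sigma_B$. If $\delta=1$ and $\Sigma$ is finite, then $B$ is as in {\rm (A1)}, {\rm (B2)} or {\rm (B3)}.
\end{proposition}

\begin{proof}
Here $\psi$ is an isomorphism over $Y_0$. If $w,w'\in\hat B$ and $\sigma(w,w')\ne0$, then the line $\langle w,w'\rangle$ is contracted, so $[\sigma(w,w')]\in\Sigma$. Let $B',B''$ be components of $B$, possibly equal. Since $\hat B'\times\hat B''$ is irreducible and $\Sigma$ is finite, $\sigma(\hat B',\hat B'')$ spans a space of dimension at most one. So $\sigma$ restricts to a scalar bilinear form on the product of the linear spans of $\hat B'$ and $\hat B''$.

Suppose that $\dim B'>0$. If $B''\neq B'$, this form vanishes at some point of $B'\times B''$. We get a line in $B$ meeting both components, which is impossible. So $B=B'$, and $B$ is defined in its linear span by at most one quadric. If $B$ is a quadric, its span is proper, since otherwise $\delta=n\geq3$. Thus we are in (A1) or (B2).

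It remains to treat a finite set $B$ with at least two points. Then $n\geq3$, because $\delta=2$ for two points of $\BP^1$. For $[p]\in B$ we have $\Ker\sigma(p,\cdot)=\C p$, and $\psi$ embeds the exceptional divisor over $[p]$ by sending the direction $v$ to $[\sigma(p,v)]$. So a subscheme of length two in a fiber of $\psi$ is of one of four types.

(1) \emph{It is disjoint from $F$.} Let $\ell$ be the line it spans. Then $\sigma(x,x')=0$ for some basis $x,x'$ of $\hat\ell$. Indeed, $\sigma(x_1,x_1)=\sigma(x_2,x_2)$ gives $\sigma(x_1+x_2,x_1-x_2)=0$, and $\sigma(x,v)=c\,\sigma(x,x)$ gives $\sigma(x,v-cx)=0$. If $\sigma(x,x)$ and $\sigma(x',x')$ were independent, $\ell$ would be a double cover of a line, and that line would lie in $\Sigma$. So $\ell$ is contracted. It then meets the reduced scheme $B$ in length two, and is a chord.

(2) \emph{It consists of a direction $v$ at $[p]\in B$ and a point $[x]\notin B$.} We may assume $\sigma(p,v)=\sigma(x,x)$. Then
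$$\sigma(p,v+2cx)=\sigma(x+cp,x+cp)\quad\text{for all }c\in\C.$$
So the line $\langle p,x\rangle$ is mapped into $\Sigma$. It is therefore contracted, and is a chord. Moreover $\sigma(p,x)$ is a non-zero multiple of $\sigma(x,x)=\sigma(p,v)$, so $v\in\langle p,x\rangle$.

(3) \emph{It consists of directions $v,v'$ at distinct points $[p],[p']\in B$.} We may assume $\sigma(p,v)=\sigma(p',v')$. Then $\sigma(p,v+cp')=\sigma(p',v'+cp)$ for all $c$. As $\Sigma$ is finite, this forces $v,v'\in\langle p,p'\rangle$.

(4) \emph{It is a tangent vector transversal to $F$.} Represent it by the lift of an arc $p+sv+s^2v'$, with $v,v'$ in a hyperplane that misses $B$. The image of this arc is
$$[\,2\sigma(p,v)+s(\sigma(v,v)+2\sigma(p,v'))+\cdots].$$
Hence $\sigma(p,cv-2v')=\sigma(v,v)\neq0$ for some $c$. By (2), $\langle p,v\rangle$ is a chord and contains $v'$.

In each case the subscheme lies on the strict transform of a chord. So $B$ is admissible.
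\end{proof}

The other two cases are proved in Sections \ref{s.two} and \ref{s.three}. In both statements, $\sigma$ is a system of quadrics satisfying
\begin{equation}\label{e.hyp}
B\text{ is nonsingular},\qquad \dim Y>0,\qquad Y_0\neq\emptyset.
\end{equation}

\begin{theorem}\label{t.two}
If $\delta=2$ and $\Sigma$ is finite, then $B$ is a union of two complementary linear subspaces or a twisted cubic in $\BP^3$.
\end{theorem}

\begin{theorem}\label{t.three}
If $\delta\geq3$, then $B$ spans $\BP W$ and one of the following holds:
\begin{enumerate}
\item[(i)] $B$ is $\BP^1\times\BP^r$ with $r\geq2$, or a nonsingular hyperplane section of it;
\item[(ii)] $B$ is a transversal linear section of $\Gr(2,5)$ of codimension $\leq3$, or of $\BS_5$ of codimension $\leq5$;
\item[(iii)] $\delta\leq4$, $n\geq15$ and $\dim\Sigma\geq\frac n4-3>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Main Theorem]
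If $S$ is a cone with vertex $[v]$, then $\lambda^2\otimes v\in\aut(\hat S)^{(1)}$ for every $\lambda\in V^*$. The other varieties in the statement are of the form $Z(\sigma)$, so they have non-zero prolongation by Lemma \ref{l.Z}. The assertions about $Z_B$ were proved in Section \ref{s.examples}. By Proposition \ref{p.proj}, all the stated projections do have isolated singularities.

Conversely, suppose that $\aut(\hat S)^{(1)}\neq0$ and that $S$ is not a cone. Then $S$ satisfies (L). By Theorem \ref{t.graph} and Proposition \ref{p.sing}, $S=Z(\sigma)$ with $B$ nonsingular. By Proposition \ref{p.proj}, $S$ is a projection of $Z_B$ of the stated kind, and $\Sing(Z_B)$ is finite. So we may assume that $\sigma=\sigma_B$ and that $\Sigma$ is finite.

If $Y$ is a point, then $\dim U=1$, and $B$ is a hyperquadric or, for $n=1$, empty. Otherwise \eqref{e.hyp} holds. For $\delta=1$ we apply Proposition \ref{p.one}. For $\delta=2$, Theorem \ref{t.two} gives (A2) or the twisted cubic, which is the section of $\BP^1\times\BP^2$ of codimension two in (A5). For $\delta\geq3$ we are in case (i) or (ii) of Theorem \ref{t.three}. By Proposition \ref{p.sections}, the finiteness of $\Sigma$ leaves only (A4), (A5) and (B1).
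\end{proof}

\section{Proof of Theorem \ref{t.two}}\label{s.two}

We begin with two lemmas which hold under \eqref{e.hyp} for every $\delta\geq2$. For $y=[u]\in Y_0$, the restriction of $\sigma$ to $E_y$ is $q_y\cdot u$ for a quadratic form $q_y$. The fiber of $F\to Y$ over $y$ is the scheme $Q_y=B\cap\BP E_y$ defined by $q_y$. Since $F$ is nonsingular, $q_y$ is non-degenerate for general $y$.

\begin{lemma}\label{l.connected}
Either $B$ is irreducible and $\Sec(B)=\BP W$, or $\delta=2$ and $B$ is a union of two complementary linear subspaces.
\end{lemma}

\begin{proof}
Let $B_0$ be the union of the components of $B$ which meet a general $Q_y$. A general point of $\BP W$ lies on the line spanned by a subscheme of length two of $B_0$. By properness, so does every point. A point of another component of $B$ would thus lie on a line contained in $B$ and meeting $B_0$, which is impossible. So $B=B_0$. Hence $B$ is irreducible with $\Sec(B)=\BP W$, or else $\delta=2$ and $B$ has two components $B',B''$, each containing one point of $Q_y$.

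In the second case, consider the ruled join of $B'$ and $B''$ in $\BP(W\oplus W)$, which has degree $\deg B'\cdot\deg B''$. Since $B'\cap B''=\emptyset$, addition defines a finite linear projection of the join onto $\BP W$. A line through a general point which meets $B'$ and $B''$ is contracted, so it is the fiber $\BP E_y$ through that point. The projection is therefore birational, and $B',B''$ are complementary linear subspaces.
\end{proof}

From now on $B$ is irreducible, of codimension $k+1$. For $[w]\in B$, the map $\psi$ sends $\pi^{-1}([w])=\BP(W/T_w(\hat B))$ isomorphically onto
$$\Lambda_w:=\BP\,\sigma(w,W)\cong\BP^k.$$
The dimension formula below is known for nonsingular $Z$; see \cite{AS} and \cite[Section 3]{FH18}.

\begin{lemma}\label{l.Lambda}
We have $-K_X=\delta H+kh$, and
$$n=2k+\delta,\qquad\dim Y=2k>0,\qquad\dim B=k+\delta-2.$$
For general $[w]\in B$, the space $\Lambda_w$ contains no irreducible component of $\Sigma$.
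\end{lemma}

\begin{proof}
We have $-K_X=nH-kF=(n-2k)H+kh$. Restricting to a fiber $\BP E_y\cong\BP^{\delta-1}$ gives $n-2k=\delta$, and the formulas follow.

Let $y=[u]$ be general, and choose $[w],[w']\in Q_y$ with $q_y(w,w')\neq0$. Then $[w+w']\notin B$, and $X\to Y$ is a submersion at this point. So
$$T_u(\hat Y)=\sigma(w+w',W)\subset\sigma(w,W)+\sigma(w',W).$$
The left side has dimension $2k+1$, so $\Lambda_w\cap\Lambda_{w'}=\{y\}$. As $y$ can vary, no point lies on all the $\Lambda_w$. A general $\Lambda_w$ thus misses any given finite set, and we apply this to one point from each component of $\Sigma$.
\end{proof}

Fix a general $[w]\in B$, and put
$$\Lambda=\Lambda_w,\qquad\Lambda_0=\Lambda\setminus\Sigma,\qquad T=T_w(\hat B)/\C w.$$
Since $F$ is irreducible and dominates $Y$, a general point of $\Lambda$ is a general point of $Y$. For $y\in\Lambda_0$ we have $w\in E_y$. So we have a subbundle of rank $\delta-1$,
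$$\sE:=E|_{\Lambda_0}/\C w\ \subset\ (W/\C w)\otimes\sO_{\Lambda_0}.$$

\begin{proof}[End of the proof of Theorem \ref{t.two}]
By Lemma \ref{l.connected} we may assume $B$ irreducible. As $\Sigma$ is finite, Lemma \ref{l.Lambda} gives $\Lambda_0=\Lambda$. The map $\sigma(w,\cdot)$ defines a homomorphism of line bundles $\sE\to\sO_\Lambda(-1)$, which is non-zero because a general $q_y$ is non-degenerate. So $\sE\cong\sO(-a-1)$ with $a\geq0$. Let $D$ be the reduced zero locus of this homomorphism. It consists of the $y$ with $E_y\subset T_w(\hat B)$, and we get a morphism
$$f:D\to\BP T\cong\BP^{k-1},\qquad y\mapsto[\sE_y],\qquad f^*\sO(1)=\sO_D(a+1).$$

Let $x\in T_w(\hat B)$ be general. Since $B$ is not linear, $\sigma(x,x)\neq0$. The line $\langle w,x\rangle$ is contracted to $y=[\sigma(x,x)]$, so $y\in\Lambda$ and $E_y=\langle w,x\rangle$. No other $E_{y'}$ contains $x$. Thus a general point of $\BP T$ has exactly one preimage under $f$. In particular $D$ is a non-empty hypersurface, $a\geq1$, and
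$$1=\deg f=(a+1)^{k-1}\deg D.$$
So $k=1$. Then $B$ is a non-degenerate curve in $\BP^3$. It lies on at least three independent quadrics because $\dim Y=2$, so it is a twisted cubic.
\end{proof}

\section{Proof of Theorem \ref{t.three}}\label{s.three}

We assume \eqref{e.hyp} and $\delta\geq3$, and keep the notation of Section \ref{s.two}. Thus $B$ is irreducible and $\Sec(B)=\BP W$. A projective manifold is \emph{conic-connected} if two general points lie on an irreducible conic contained in it. We need the following known results.

\begin{theorem}\label{t.cited}
Let $M\subset\BP^N$ be a linearly normal non-degenerate projective manifold of dimension $b$.
\begin{enumerate}
\item[(1)] {\rm (\cite[Theorem 2.2]{IR})} If $M$ is conic-connected, then either $M$ is Fano with $\Pic(M)$ generated by $\sO(1)$, or $M$ is $v_2(\BP^b)$, a projection of $v_2(\BP^b)$ from the span of $v_2(\BP^s)$ with $0\leq s\leq b-2$, a Segre variety $\BP^a\times\BP^{a'}$, or a hyperplane section of a Segre variety with $a,a'\geq2$.
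\item[(2)] {\rm (\cite[Theorem 2.1]{Ru})} Suppose that $M$ has secant defect $e\geq1$ and that two general points lie on an $e$-dimensional quadric contained in $M$. Then a general conic in such a quadric has anti-canonical degree $b+e$.
\item[(3)] {\rm (\cite{Fj}, \cite{Mu})} Suppose that $b\geq3$ and that $\sO(1)$ generates $\Pic(M)$. If $-K_M=\sO(b-1)$ and $N=b+3$, then $M$ is a transversal linear section of $\Gr(2,5)$. If $-K_M=\sO(b-2)$ and $N=b+5$, then $M$ is a transversal linear section of $\BS_5$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l.dichotomy}
Either $B$ is $\BP^1\times\BP^{k+1}$ or a nonsingular hyperplane section of it, or else $\sO(1)$ generates $\Pic(B)$, $k$ is even, and
\begin{equation}\label{e.KB}
-K_B=\left(\tfrac k2+\delta-2\right)H.
\end{equation}
\end{lemma}

We refer to these as the \emph{scroll case} and the \emph{prime case}.

\begin{proof}
The divisor $H-F-K_X=(\delta-1)H+(k+1)h$ is ample. By Kodaira vanishing, $H^1(\BP W,\sI_B(1))=H^1(X,\sO(H-F))=0$, so $B$ is linearly normal. The line through two general points of $B$ is contracted and contains a general point of $\BP W$. So the two points lie on a general $Q_y$, a nonsingular quadric of dimension $\delta-2\geq1$. Hence $B$ is conic-connected.

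Among the exceptions in Theorem \ref{t.cited} (1), the secant variety fills the ambient space only for the conic, for the projection with $s=b-2$, and for $\BP^1\times\BP^{b-1}$ (cf. \cite[Sections 3 and 4]{FH12}). The conic has $k=0$, and the projection is the nonsingular hyperplane section of $\BP^1\times\BP^b$. This gives the scroll case. By Lemma \ref{l.Lambda}, $B$ has secant defect $\delta-2$. So in the remaining case Theorem \ref{t.cited} (2) gives \eqref{e.KB}.
\end{proof}

It remains to bound $k$ in the prime case. We first compute the canonical class of $Y_0$. No assumption on the size of $\Sigma$ is needed.

\begin{proposition}\label{p.index}
In the prime case, $c_1(Y_0)=(\frac{3k}2+2)h$ in $H^2(Y_0,\Q)$.
\end{proposition}

\begin{proof}
We have $k\geq2$ and $b_2(B)=1$, so the blow-up formula gives $b_4(X)=3$. The classes $H^2,Hh,h^2$ restrict to independent elements of
$$H^4(F,\Q)=H^4(B,\Q)\oplus H^2(B,\Q)\,h\oplus\Q\,h^2,$$
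so they form a basis of $H^4(X,\Q)$. Let $\beta$ be the coefficient of $Hh$ in $\ch_2(T(X))$. We compute it on $F$ and on $\psi^{-1}(Y_0)$.

Let $N$ be the normal bundle of $B$. In the Grothendieck group of $F$,
$$T(X)|_F=\pi^*T(B)+\pi^*(N(-2))\otimes\sO(h)-\sO+\sO(2H-h).$$
By \eqref{e.KB} and $n=2k+\delta$, we have $c_1(N(-2))=-\frac k2H$. So the second term contributes $-\frac k2$ to $\beta$, and the last contributes $-2$. Hence $\beta=-\frac k2-2$.

On $\psi^{-1}(Y_0)=\BP E$ we have $T(X)=\psi^*T(Y_0)+\psi^*E\otimes\sO(H)-\sO$. Therefore
$$\ch_2(T(X))=\psi^*\big(\ch_2(T(Y_0))+\ch_2(E)\big)+\psi^*c_1(E)\,H+\tfrac\delta2H^2.$$
Since $\delta\geq3$, the classes $1,H,H^2$ are independent over $H^*(Y_0,\Q)$. It follows that $c_1(E)=\beta h$. Finally, $-K_X=\delta H+kh$ gives $c_1(Y_0)+c_1(E)=kh$.
\end{proof}

We will apply this to the second fundamental form of $B$. The next lemma is a variant of \cite[Theorem 2.3]{Ru}. We include the proof because we need the whole general fiber to be linear.

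\begin{lemma}\label{l.second}
The restriction of $\sigma$ to $T_w(\hat B)$ induces a system of quadrics $\sigma_1:\Sym^2T\to\hat\Lambda$ satisfying \eqref{e.hyp}, with image $Y_1=\Lambda\cong\BP^k$ and $\delta_1=\delta-2$. In the prime case, its base scheme $B_1\subset\BP T$ has dimension at most $\frac k2+\delta-4$.
\end{lemma}

\begin{proof}
Let $w+sx+s^2v+s^3v'+\cdots$ be an arc in $\hat B$. The terms of order two and three in the equations of $B$ give
$$\sigma(x,x)=-2\sigma(w,v),\qquad\sigma(x,v)=-\sigma(w,v').$$
By the first equation, $\sigma_1$ takes values in $\hat\Lambda$, and there is a well-defined bilinear map
$$\varphi:T\times\hat\Lambda\to U/\hat\Lambda,\qquad\varphi(x,\sigma(w,v))=\sigma(x,v)\bmod\hat\Lambda.$$
By the second, $\varphi(x,\sigma_1(x,x))=0$. So in the closure of the graph of $\sigma_1$, the fiber over $y=[u]\in\Lambda$ lies in $\BP\Ker\varphi(\cdot,u)$.

Now $F$ consists of the pairs $([w],[\sigma(w,v)])$. Hence $\varphi(\cdot,u)$ is the differential of $\psi|_F$ at $([w],y)$, taken modulo the tangent space of $\Lambda$ on both sides. Its kernel is thus the tangent space of $Q_y$ at $[w]$ when $y$ is general. This space has dimension $\delta-2$, and $\sigma_1$ restricts on it to the non-zero form $q_y\cdot u$. So $\sigma_1$ is dominant onto $\Lambda$, and its general fiber is a linear space of dimension $\delta-3$.

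Since $B$ is cut out by $\sigma$, the scheme $B_1$ is the Hilbert scheme of lines of $B$ through $[w]$. All lines $\ell$ through a general point are free. So $B_1$ is nonsingular, of dimension $-K_B\cdot\ell-2$ at $[\ell]$.
\end{proof}

\begin{proposition}\label{p.five}
If $\delta\geq5$, then $k=2$ or $k=4$.
\end{proposition}

\begin{proof}
Since $\delta_1\geq3$, the results above apply to $\sigma_1$. So $B_1$ is irreducible of codimension $k_1+1$, where $2k_1=\dim Y_1=k$.

Suppose that $\sigma_1$ is in the scroll case. By Section \ref{ss.sections}, $Y_1=\BP^k$ is a finite linear projection of $Y_{B_1}=\Gr(2,k_1+2)$. This projection is birational, because the general fiber of $\sigma_1$ is connected. So the Grassmannian has degree one, and $k_1=1$.

Suppose that $\sigma_1$ is in the prime case. Its fibers define a rational map from $\BP^k$ to a Grassmannian, which is a morphism outside codimension two. Over the domain of this morphism, the closure of the graph of $\sigma_1$ is the corresponding projective bundle, since both are irreducible. So the open set $Y_0$ attached to $\sigma_1$ contains a line of $\BP^k$. On this line Proposition \ref{p.index} reads $2k_1+1=\frac{3k_1}2+2$, that is, $k_1=2$.
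\end{proof}

For $\delta=3$ and $\delta=4$ this induction is not available. We use a parity obstruction instead.

\begin{proposition}\label{p.parity}
In the prime case, if $k\geq2\delta-2$, then $\dim\Sigma\geq\frac k2-\delta+2$.
\end{proposition}

\begin{proof}
Let $g:\BP T\setminus B_1\to\Lambda$ be the morphism defined by $\sigma_1$. We have $\dim\BP T=k+\delta-3$, so $B_1$ has codimension at least $\frac k2+1\geq\delta$ by Lemma \ref{l.second}. Thus a general linear subspace $\Pi\cong\BP^{\delta-1}$ of $\BP T$ misses $B_1$.

We claim that $g(\Pi)$ meets $\Sigma$. Otherwise $g^*\sE$ is a bundle of rank $\delta-1$ on $\Pi$. It has $\sO_\Pi(-1)$ as a subbundle, because $x\in E_y$ for $y=[\sigma(x,x)]$. So $g^*\sE\otimes\sO_\Pi(1)$ has a nowhere vanishing section. Writing $\eta$ for the hyperplane class of $\Pi$, we get
$$0=c_{\delta-1}(g^*\sE\otimes\sO_\Pi(1))=\eta^{\delta-1}+\sum_{j=1}^{\delta-1}g^*c_j(\sE)\,\eta^{\delta-1-j}.$$
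Since $\Lambda_0$ is open in a projective space, its Chow group in codimension $j$ is generated by $h^j$. So $c_j(\sE)=m_jh^j$ for some integers $m_j$. As $g^*h=2\eta$, the equation becomes $1+\sum_{j\geq1}2^jm_j=0$, which is impossible modulo $2$. This proves the claim.

By the claim, $\dim g^{-1}(\Sigma)\geq(k+\delta-3)-(\delta-1)=k-2$. Let $G$ be the closure of a positive-dimensional component of a fiber of $g$. The quadrics of $\sigma_1$ are proportional on $G$, so $G\cap B_1$ is a hypersurface in $G$. Hence all fibers of $g$ have dimension at most $\frac k2+\delta-3$, and
$$\dim(\Sigma\cap\Lambda)\geq(k-2)-\left(\tfrac k2+\delta-3\right)=\tfrac k2-\delta+1\geq 0.$$
Finally, $\dim\Sigma>\dim(\Sigma\cap\Lambda)$ by Lemma \ref{l.Lambda}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.three}]
The scroll case is (i). In the prime case $k$ is even and positive. Put $b=\dim B=k+\delta-2$. If $k=2$, then $b\geq3$, $B$ has codimension $3$, and $-K_B=(b-1)H$. If $k=4$, then $b\geq5$, $B$ has codimension $5$, and $-K_B=(b-2)H$. In both cases Theorem \ref{t.cited} (3) gives (ii).

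If $k\geq6$, then $\delta\leq4$ by Proposition \ref{p.five}, and $n=2k+\delta\geq15$. Proposition \ref{p.parity} applies and gives
$$\dim\Sigma\geq\frac{n-5\delta}4+2\geq\frac n4-3.$$
This is (iii).
\end{proof}

\section{Application to singular loci of positive dimension}

Theorem \ref{t.three} does not require $\Sigma$ to be finite, and this yields the second result stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t.higher}]
The second prolongation vanishes by Theorem \ref{t.graph}. Suppose that $\aut(\hat S)^{(1)}\neq0$. By Theorem \ref{t.graph}, Lemma \ref{l.Z} and Proposition \ref{p.sing}, $S=Z(\sigma)$ with $B$ nonsingular, $\Sing(S)=\Sigma\subset Y$, and $\dim Y=n-\delta$. This proves the inequality.

Assume that $\delta\geq3$ and that neither (b) nor (c) holds. Then $Y_0\neq\emptyset$. If $Y$ is a point, $S$ is a nonsingular hyperquadric. Otherwise $B$ is as in (i) or (ii) of Theorem \ref{t.three}. So $S$ is a finite birational projection of one of the varieties $Z_B$ in Section \ref{ss.sections}, from a subspace $\BP K\subset\BP U_B\setminus Y_B$. The induced map $Y_B\to Y$ is birational, because the general fiber of $\psi$ is connected. In case (ii), $Y_B$ is $\BP U_B$ or a hyperquadric in it, which forces $K=0$. Thus (a) holds.
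\end{proof}

\begin{example}\label{e.ci}
Let $B\subset\BP^{n-1}$ be a nonsingular complete intersection of $c\geq2$ quadrics, with $n\geq c+2$. Then $Z_B$ is the complete intersection $tu_i=q_i(w)$, $1\leq i\leq c$. It satisfies (L) and has non-zero prolongation. Here $Y=\BP^{c-1}$ and $\delta=n-c+1$. The general fiber of $\psi$ is a complete intersection of $c-1$ quadrics, so it is not linear. Hence $\Sing(Z_B)=Y$ has dimension exactly $n-\delta$. Since $n$ and $c$ can be chosen freely, case (b) of Theorem \ref{t.higher} cannot be omitted for any $\delta\geq3$.
\end{example}

\end{document}
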